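# Exchange bands, dispersion laws and Landau damping of eigenwaves in a weakly ionized gas of hydrogen-like atoms with an arbitrary number of levels

Claude

*Autonomous unpublished manuscript*

We solve the linearized collisionless kinetic equations of a weakly ionized gas of hydrogen-like atoms without the two-level approximation. The atom may have infinitely many levels and a continuum, the atomic gas may have any degeneracy above the condensation point, and the exchange terms are kept to all orders. The whole atomic spectrum is shown to enter through one scalar function. Exchange spreads each atomic line into a band even at zero wave vector. Every gap between the bands contains exactly one longitudinal wave and one transverse branch. In a dilute gas the longitudinal wave is shifted from the atomic line by a factor $z_*$ more than in the theory without exchange, where $4/3<z_*<1+1/\sqrt3$. Each transverse branch lying below a band ends at a finite wave vector, and the refractive index there does not depend on the density to leading order. The exact long-wave exponent of Landau damping is obtained for all branches, and the complete asymptotic form of the damping coefficient for the longitudinal polarization waves. Estimates for $^{23}$Na are given.

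## I. INTRODUCTION

The theory of waves in media containing both free and bound charges goes back to the works on collisionless damping (Ref. 2) and on polaritons (Ref. 3). Dielectric functions that include many bound states are long known in the random phase approximation, see Refs. 4, 5. The subject has regained interest in connection with Bose condensation of photons, whose description requires their dispersion law in the medium.

Slyusarenko and Sliusarenko (Ref. 1), starting from the Hamiltonians of Ref. 6, derived kinetic equations for electrons, cores and hydrogen-like atoms and found the dispersion laws and damping coefficients of the eigenwaves. Their solution assumes two-level atoms and a non-degenerate gas, and uses the longitudinal dielectric constant for transverse waves as well. It also omits the equilibrium exchange energy and replaces the remaining exchange kernel by an angular average. The extension to more levels and to degenerate states was left open. Later work added external fields (Ref. 7) and the relaxation of photons (Ref. 8).

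Exchange has been studied in related problems. Its effect on atomic lines is known for contact interactions (Refs. 9, 10), and statistical corrections to the optical response have been found by density expansions (Refs. 11, 12). Collective corrections in thermal clouds are treated in Ref. 13. A saturation of the refractive index was found in Ref. 14 for fixed, randomly placed atoms, where it is caused by close pairs. The rigorous Hartree–Fock results concern particles without internal structure. Ref. 15 treats a short-range direct interaction with small smooth exchange. Ref. 16 constructs undamped plasmons with small Coulomb exchange, for compactly supported equilibria and wave vectors bounded away from zero.

In the present paper we remove the four simplifications listed above. The levels are eliminated exactly in Eq. (12), the branches are classified in Section IV, and their damping is given by Eqs. (32) and (33). As in the final formulas of Ref. 1, the atoms interact through their dipole moments and only the ground level is populated in equilibrium. The exchange terms turn out to be as large as the direct one, and they change both the frequencies and the structure of the spectrum.

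## II. KINETIC EQUATIONS AND EQUILIBRIUM STATE OF THE GAS OF MULTILEVEL ATOMS

We put $\hbar=1$, ignore spins, and absorb the factor $(2\pi)^{-3}$ into the distribution functions. Let $H$ be the internal Hamiltonian of the atom and $\mathbf d$ its dipole operator. The ground state $|0\rangle$ is spherically symmetric and has zero energy. For atomic density $\nu$ we define

$$4\pi\nu\langle0|d_a(H-w)^{-1}d_b|0\rangle=\delta_{ab}G(w),\quad G(w)=4\pi\nu\int\frac{dW(\Delta)}{\Delta-w},\quad \zeta(w)=-\frac1{G(w)}.\tag{1}$$

The finite positive measure $W$ has weights $W_j$ at the levels $0<\Delta_1<\Delta_2<\dots$. These may accumulate at the threshold of a continuum. If the spectrum is finite, the level following the last one is taken to be $+\infty$. We write $g_j=4\pi\nu W_j$ and $\Gamma=4\pi\nu\int dW$. The Cauchy–Schwarz inequality gives

$$\operatorname{Im}\zeta(w)\ge\operatorname{Im}w/\Gamma\qquad(\operatorname{Im}w>0).\tag{2}$$

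In the dipole approximation, Eq. (63) of Ref. 1 for the atomic density matrix reads

$$i\partial_tf=[h,f],\qquad h=H+\frac{p^2}{2M}-\mathbf d\cdot\mathbf E+h^{\rm ex},$$

$$h^{\rm ex}_{\mathbf p_1\mathbf p_2}=4\pi\int d^3q\,Q_{ab}(\mathbf q)\,d_a f_{\mathbf p_1-\mathbf q,\mathbf p_2-\mathbf q}\,d_b,\qquad Q_{ab}(\mathbf q)=\frac{q_aq_b}{q^2}.\tag{3}$$

Here $\mathbf E$ is the self-consistent field. We allow it a transverse part, which obeys the Maxwell equations. No expansion in gradients is made.

The equilibrium state is $f=\nu F(\mathbf p)|0\rangle\langle0|$, where $F$ is the normalized Bose distribution with fugacity $0\le\lambda<1$:

$$F=\sum_{n\ge1}c_n\Big(\frac n{2\pi MT}\Big)^{3/2}e^{-np^2/2MT},\qquad c_n\propto\lambda^{n-1}n^{-3/2},\quad\sum c_n=1.\tag{4}$$

The value $\lambda=0$ gives the Maxwell distribution, and $c_1>3/8$ for all $\lambda$. The exchange energy in this state is

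$$h^{\rm ex}(\mathbf p)=4\pi\nu\,S_{ab}(\mathbf p)\,d_a|0\rangle\langle0|d_b,\qquad S=Q*F,\tag{5}$$

where $*$ is convolution in momentum. This operator annihilates $|0\rangle$, so the state is exactly stationary.

The matrix $S$ has the eigenvalue $s_\parallel=1-2s_\perp$ along $\mathbf p$ and the double eigenvalue $s_\perp$ across it. The corresponding projectors are $\Pi_\parallel=Q(\mathbf p)$ and $\Pi_\perp=1-Q(\mathbf p)$. Writing $q^{-2}=\int_0^\infty e^{-sq^2}ds$ and doing the Gaussian integrals, we find

$$s_\perp=\sum_nc_n\,\phi\Big(\frac{np^2}{2MT}\Big),\qquad\phi(x)=\int_0^1t^2e^{-x(1-t^2)}dt.\tag{6}$$

Thus, as $p$ grows, $s_\perp$ falls strictly from $1/3$ to $0$, and $s_\parallel$ rises from $1/3$ to $1$. Integration by parts gives $(3+2x)\phi+2x\phi'=1$. Since $\phi'<0$, we have $\phi>1/(3+2x)$, and therefore

$$\int\frac{F}{s_\perp}d^3p<\frac6{c_1}<16.\tag{7}$$

The functions $F$ and $S$ are holomorphic for small $\operatorname{Im}\mathbf p$. In that strip the endpoint expansion of (6) gives, at large $|\mathbf p|$,

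$$s_\perp=\frac{\theta}{p^2}+O(|p|^{-4}),\qquad\nabla s_\perp=O(|p|^{-3}),\qquad\theta=MT\sum_n\frac{c_n}n.\tag{8}$$

The electrons and cores ($l=1,2$, with $m_1<m_2<M$) obey the Hartree–Fock equations (62) of Ref. 1. Their equilibrium distributions are

$$f_l=\frac{(2\pi)^{-3}}{e^{(\mathcal E_l-\mu_l)/T}+1},\qquad\mathcal E_l=\frac{p^2}{2m_l}-U_l,\qquad U_l=e^2v*f_l,\qquad v(\mathbf q)=\frac{4\pi}{q^2},\tag{9}$$

and they have equal densities $\nu_e$. The ionization being weak, we take $e^{\mu_l/T}$ so small that (9) is a contraction on the functions $U_l$ that are holomorphic and bounded by $T$ in a fixed strip. Then $f_l$ has Gaussian decay in the strip, and $U_l=O(|p|^{-2})$. By Cauchy's estimate the derivatives of $U_l$ obey the same bound in a narrower strip.

We assume throughout that

$$\beta_0\equiv G(0)\le\frac1{40},\qquad0<\omega_p<\Delta_1,\qquad\omega_p^2=4\pi e^2\nu_e\Big(\frac1{m_1}+\frac1{m_2}\Big).\tag{10}$$

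Here $\beta_0=2\pi\nu\alpha_0$, where $\alpha_0$ is the static polarizability of the atom. No condition is imposed on the spacing of the excited levels.

## III. ELIMINATION OF THE ATOMIC LEVELS FROM THE LINEARIZED KINETIC EQUATIONS

Consider a field with wave vector $\mathbf k$ along the $z$ axis and frequency $\omega$, $\operatorname{Im}\omega>0$. Its amplitude $\mathbf E$ is a real unit vector, parallel or perpendicular to $\mathbf k$. Put $\mathbf p_\pm=\mathbf p\pm\mathbf k/2$ and $w=\omega-kp_z/M$. The perturbation $\delta f(\mathbf p)=\delta f_{\mathbf p_+\mathbf p_-}$ satisfies

$$\omega\,\delta f=h(\mathbf p_+)\delta f-\delta f\,h(\mathbf p_-)+\delta h\,f(\mathbf p_-)-f(\mathbf p_+)\,\delta h.$$

The block of $\delta f$ between excited states has no source and vanishes. The source of $\langle0|\delta f|0\rangle$ involves only that block, so it vanishes too. Hence $\delta f=\nu(|X\rangle\langle0|+|0\rangle\langle Y|)$. We introduce

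$$\mathbf P_+=4\pi\nu\langle0|\mathbf d|X\rangle,\qquad\mathbf P_-=4\pi\nu\langle Y|\mathbf d|0\rangle,\qquad\mathbf u_\pm=\mathbf E-Q*\mathbf P_\mp.$$

By (3) and (5), the two remaining blocks are

$$(H-w)|X\rangle=\big[F(\mathbf p_-)\mathbf u_+-S(\mathbf p_+)\mathbf P_+\big]\cdot\mathbf d|0\rangle,$$

$$\langle Y|(H+w)=\big[F(\mathbf p_+)\mathbf u_--S(\mathbf p_-)\mathbf P_-\big]\cdot\langle0|\mathbf d.\tag{11}$$

Inverting $H\mp w$ and using (1), we obtain a closed system:

$$\mathbf P_\pm=A_\pm(\mathbf E-Q*\mathbf P_\mp),\qquad A_\pm=F(\mathbf p_\mp)\big[S(\mathbf p_\pm)-\zeta(\pm w)\big]^{-1},$$

$$\chi^{(0)}(k,\omega)=\mathbf E\cdot\int(\mathbf P_++\mathbf P_-)\,d^3p.\tag{12}$$

Here $\chi^{(0)}$ is the atomic contribution to the dielectric constant, and $A_\pm=0$ where $\zeta$ is infinite. The system is exact for every $k$. All levels and the continuum enter it only through $\zeta$.

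Let $\|A\|$ denote the integral of the matrix norm of $A$. The matrix $Q$ has norm one. Hence the iteration series of (12) converges if $\|A_+\|\|A_-\|<1$, and then

$$\sup|\mathbf u_\pm|\le\frac{1+\|A_\mp\|}{1-\|A_+\|\|A_-\|}.\tag{13}$$

The equations for the free fermions are gauge covariant, so we describe the field by the vector potential $c\mathbf E/i\omega$. Linearizing them and calculating the current, we get

$$\chi^{(l)}=\frac{4\pi e^2}{m_l\omega^2}\Big[-\nu_e+\frac1{m_l}\int(\mathbf p\cdot\mathbf E)K_lV_l\,d^3p\Big],$$

$$K_l=\frac{f_l(\mathbf p_-)-f_l(\mathbf p_+)}{\mathcal E_l(\mathbf p_+)-\mathcal E_l(\mathbf p_-)-\omega},\qquad V_l=\mathbf p\cdot\mathbf E+e^2v*(K_lV_l).\tag{14}$$

Different components interact only through $\mathbf E$, so $\varepsilon=1+\chi^{(0)}+\chi^{(1)}+\chi^{(2)}$ for each polarization. The dispersion equation is

$$D(k,\omega)\equiv\varepsilon(k,\omega)-\kappa^2/\omega^2=0,\tag{15}$$

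with $\kappa=0$ for longitudinal waves and $\kappa=ck$ for transverse ones. By the long-wave limit we mean $k\to0$ at fixed $\kappa$. For transverse waves this is the nonrelativistic limit, in which the wavelength is optical and the Doppler shifts are small.

## IV. EXCHANGE BANDS AND BRANCHES OF EIGENWAVES IN THE LONG-WAVE LIMIT

At $k=0$ we have $K_l=0$, and for both polarizations

$$\varepsilon(\omega)=1-\omega_p^2/\omega^2+\chi(\omega),\qquad\chi(\omega)=\chi^{(0)}(0,\omega).$$

Put $\mathbf P_\pm=F\mathbf a_\pm$, $\mathcal Q\mathbf a=Q*(F\mathbf a)$ and $\beta=G(-\omega)$. In the space $L^2(F\,d^3p)$, Eq. (12) becomes

$$(S-\zeta)\mathbf a_++\mathcal Q\mathbf a_-=\mathbf E,\qquad\mathcal Q\mathbf a_++(S+1/\beta)\mathbf a_-=\mathbf E.\tag{16}$$

Here $\|\mathcal Q\|\le1$ and $\langle\mathbf E,S\mathbf E\rangle=1/3$. With $\hat{\mathbf q}$ the direction of $\mathbf p-\mathbf p'$,

$$\langle\mathbf a,(S\pm\mathcal Q)\mathbf a\rangle=\frac12\iint F(\mathbf p)F(\mathbf p')\,\big|\hat{\mathbf q}\cdot(\mathbf a(\mathbf p)\pm\mathbf a(\mathbf p'))\big|^2d^3p\,d^3p'\ge0.\tag{17}$$

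We first show that no wave grows, using the positivity argument of Thouless (Ref. 17). Let $J$ embed $L^2(F\,d^3p)$ into $L^2(F\,d^3p\otimes4\pi\nu\,dW)$ as functions independent of $\Delta$. By (17),

$$L_\pm=\Delta+J(S\pm\mathcal Q)J^*\ge\Delta_1.$$

The functions $\xi_\pm=(\Delta\mp\omega)^{-1}(\mathbf u_\pm-S\mathbf a_\pm)$ satisfy $J^*\xi_\pm=\mathbf a_\pm$, and (16) is equivalent to

$$L_+(\xi_++\xi_-)-\omega(\xi_+-\xi_-)=2J\mathbf E,\qquad L_-(\xi_+-\xi_-)=\omega(\xi_++\xi_-).$$

The spectral theorem for the positive operator $L_+^{-1/2}L_-^{-1}L_+^{-1/2}$ now yields

$$\chi(\omega)=2\big\langle J\mathbf E,(L_+-\omega^2L_-^{-1})^{-1}J\mathbf E\big\rangle=\int_{\Omega\ge\Delta_1}\frac{d\rho(\Omega)}{1-\omega^2/\Omega^2},\tag{18}$$

where $\rho$ is a finite positive measure. Thus $\operatorname{Im}D(0,\omega)$ has the sign of $\operatorname{Im}\omega^2$, and $D(0,\omega)>0$ for $\omega^2<0$. All roots of (15) at $k=0$ are therefore real, at any density. Moreover, $\varepsilon'(\omega)>0$ on every interval of positive frequencies where $\chi$ is analytic.

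Between two consecutive levels $G$ increases from $-\infty$ to $+\infty$; after the last level of a finite spectrum it increases from $-\infty$ to $0$. There is thus one point $\Delta_j^+\in(\Delta_j,\Delta_{j+1})$ at which $\zeta=1$. We call $[\Delta_j,\Delta_j^+]$ the $j$-th *band*; in it $0\le\zeta\le1$. The *gaps* are

$$I_0=(0,\Delta_1),\qquad I_j=(\Delta_j^+,\Delta_{j+1}),\quad j\ge1.$$

In a gap $\zeta\notin[0,1]$, so the norm of $(S-\zeta)^{-1}$ is at most $1/s_\perp$. By (7) and (10),

$$\|A_+\|<16,\qquad\|A_-\|\le\beta\le1/40.\tag{19}$$

The iteration series therefore converges uniformly on all gaps, and $\chi$ is analytic there. By dominated convergence $\chi$ has *finite* limits at the band edges. For later use, (13) gives

$$\chi_-\equiv\mathbf E\cdot\int\mathbf P_-\,d^3p,\qquad|\chi_-|\le17/24.\tag{20}$$

We now find the sign of $\varepsilon$ at the ends of a gap. For $\zeta<0$ the operator of the system (16) is positive by (17). Its variational principle, with $\mathbf a_-=0$ and constant $\mathbf a_+$, gives $\chi\ge(1/3-\zeta)^{-1}$. Hence $\varepsilon(\Delta_{j+1}-0)>3$.

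For $\zeta>1$ we eliminate $\mathbf a_-$. With $\mathcal R=(S+1/\beta)^{-1}$, so that $0\le\mathcal R\le\beta$, and $\tilde{\mathbf E}=\mathbf E-\mathcal{QR}\mathbf E$, we have

$$\chi=\langle\mathbf E,\mathcal R\mathbf E\rangle-\big\langle\tilde{\mathbf E},(\zeta-S+\mathcal{QRQ})^{-1}\tilde{\mathbf E}\big\rangle\le\beta-\frac{(1-\beta)^2}{\zeta-1/3+\beta}.$$

The last step is the Cauchy–Schwarz inequality with the trial vector $\mathbf E$. At $\zeta=1$ the right-hand side is below $-1.3$, so $\varepsilon(\Delta_j^++0)<0$. Also $\varepsilon(+0)=-\infty$, and $\varepsilon(\infty)=1$ for a finite spectrum. Since $\varepsilon$ is increasing, we have proved the following.

*Under conditions (10), every gap $I_j$ contains exactly one longitudinal frequency $\omega_j$. It also contains exactly one transverse branch, which starts at the cut-off frequency $\omega_j$ and increases with $ck$. If $\Delta_{j+1}<\infty$, this branch exists only for*

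$$ck<N_j\Delta_{j+1},\qquad N_j^2=\varepsilon(\Delta_{j+1}-0)<\infty.\tag{21}$$

The root $\omega_0$ is the Langmuir frequency screened by the atoms. The other roots are polarization waves, and a real atom has infinitely many of them. In the two-level theory of Ref. 1 the lower transverse branch extends to $k=\infty$; by (21) it does not.

Explicit values follow from the first term of the series. All other terms contain $A_-$. Hence, on all gaps and with an absolute constant in the error,

$$\chi=\chi_0(\zeta)+O(\beta_0),\qquad\chi_0(\zeta)=\frac13\int F\Big[\frac1{s_\parallel-\zeta}+\frac2{s_\perp-\zeta}\Big]d^3p=\int_0^1\frac{d\varrho(s)}{s-\zeta}.\tag{22}$$

The probability distribution $\varrho$ is continuous, has support $[0,1]$ and mean $1/3$, and depends only on $\lambda$.

For a fixed level and $\nu\to0$ we have $\zeta(\Delta_j+g_jx)\to x$, and (22) holds for nonreal $x$ as well. The absorption line at $k=0$ therefore tends to the shape $\varrho$ with full width $g_j$. The reason is that the exchange energy (5) of an excited atom depends on its momentum.

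Let $z_*>1$ be the root of $\chi_0(z_*)=-1$. Convexity of $(z-s)^{-1}$ in $s$ gives

$$\frac1{z_*-1/3}<1<\frac2{3z_*}+\frac1{3(z_*-1)},\qquad\text{that is,}\qquad\frac43<z_*<1+\frac1{\sqrt3}.\tag{23}$$

As a function of $G=-1/\zeta$, the quantity $\chi_0$ has derivative at least $1$ on $(-1,0)$ and is positive for $G>0$. Consequently, when $\beta_0+\omega_p^2/\Delta_1^2$ is small,

$$G(\omega_j)=-\frac1{z_*}+O\Big(\beta_0+\frac{\omega_p^2}{\Delta_1^2}\Big),\qquad N_j^2=N_*^2+O\Big(\beta_0+\frac{\omega_p^2}{\Delta_1^2}\Big),\tag{24}$$

where $N_*^2=1+\chi_0(0)$, and $j\ge1$ in the first formula. Both estimates are uniform in $j$, so they cover the whole Rydberg series. For a fixed level and $\nu,\omega_p\to0$,

$$\Delta_j^+-\Delta_j\simeq g_j,\qquad\omega_j-\Delta_j\simeq z_*g_j.\tag{25}$$

Equation (147) of Ref. 1, in which $|\mathbf d_{12}|^2/3$ plays the role of $W_j$, has $1$ in place of $z_*$.

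Convexity gives $\chi_0(0)>3$. For the Maxwell gas, (7) and $s_\parallel\ge1/3$ give $\chi_0(0)<5$. The limiting refractive index of this gas is thus a pure number,

$$2<N_*<\sqrt6,\tag{26}$$

the same for all levels, masses and temperatures.

## V. DIELECTRIC CONSTANT AND DISPERSION LAWS AT SMALL FINITE WAVE VECTORS

To find the damping, we must continue $\varepsilon(k,\omega)$ below the real axis. We use Landau's displacement of the contour, applied to all momenta at once. A common shift $p_z\to p_z-it$ leaves the singular kernels $Q(\mathbf p-\mathbf p')$ and $v(\mathbf p-\mathbf p')$ unchanged.

Fix a root $\omega_*$ of $D(0,\omega)$ in a gap, and let $\delta$ be its distance from the nearest band. Choose small numbers $r,\eta>0$, independent of $k$, and let $|\omega-\omega_*|<r$ and $0\le t\le\eta$.

In the *inner region* $|p_z|\le Mr/k$, the values $\zeta(\pm w)$ stay away from $[0,1]$. The matrix $S$ differs by $O(\eta+k)$ from a real symmetric matrix with spectrum in $[0,1]$. Hence $A_\pm$ are holomorphic there. Their derivatives in $k$ are bounded by a polynomial in $p$ times a Gaussian.

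In the *outer region* $|p_z|>Mr/k$, Eq. (8) gives $|\operatorname{Im}s_\sigma|\le Ctk^3$ for $\sigma=\parallel,\perp$, and the projectors $\Pi_\sigma$ are bounded. By (2), for small $k$,

$$\pm\operatorname{Im}\big[\zeta(\pm w)-s_\sigma(\mathbf p_\pm)\big]\ge\Gamma^{-1}\Big(\operatorname{Im}\omega+\frac{kt}{2M}\Big)\tag{27}$$

whenever the right-hand side is positive.

For $\operatorname{Im}\omega>0$ no singularity is crossed. Each term of the iteration series may thus be evaluated on the contour $t=\eta$. On this contour (27) allows us to take $\operatorname{Im}\omega>-k\eta/4M$. The outer kernels are then bounded by $C|F|/k$, and their integrals are $O(e^{-b/k^2})$ for some $b>0$. By (19) and continuity, $\|A_+\|\|A_-\|\le1/2$ if $r,\eta,k$ are small. The shifted series converges and supplies the continuation.

The same argument applies to (14), with inner region $|p_z|\le m_lr/k$. In the outer region the imaginary part of $\omega-\mathcal E_l(\mathbf p_+)+\mathcal E_l(\mathbf p_-)$ is at least $\operatorname{Im}\omega+kt/2M$. On the shifted contour $K_l=O(k)$ in both $L^1$ and $L^\infty$, with any polynomial weight. Since $v\in L^1+L^\infty$, the series for $V_l$ converges.

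Taylor expansion in the inner region now gives, uniformly for $|\omega-\omega_*|<r$ and $\operatorname{Im}\omega>-k\eta/4M$,

$$\varepsilon(k,\omega)=\varepsilon(\omega)+k^2\varepsilon_2(\omega)+O(k^4).\tag{28}$$

The coefficients are obtained by expanding (12) and (14) term by term. Their integrands have no poles, so they can be evaluated at real momenta. There the symmetry $(\mathbf p,\mathbf k)\to(-\mathbf p,-\mathbf k)$ removes the odd orders, and $\varepsilon_2$ is real for real $\omega$.

Put $D'=\partial_\omega D(0,\omega_*)>0$. By Rouché's theorem, (15) has exactly one root $\omega(k)-i\gamma(k)$ in the disc $|\omega-\omega_*|<k\eta/8M$. By Cauchy's estimate, $\partial_\omega D=D'(1+O(k))$ in this disc. Therefore

$$\omega(k)=\omega_*-\frac{\varepsilon_2(\omega_*)}{D'}k^2+O(k^4),\qquad\gamma(k)=\frac{\operatorname{Im}\varepsilon(k,\omega(k))}{D'}\,(1+O(k)).\tag{29}$$

## VI. LANDAU DAMPING OF THE EIGENWAVES AND ESTIMATES FOR SODIUM

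It remains to calculate $\operatorname{Im}\varepsilon$ at the real frequency $\omega=\omega(k)$. We begin with the atoms, and put

$$\Lambda=\frac{M\delta^2}{2Tk^2},\qquad\tau=e^{-9\Lambda/8}.$$

By Section V, replacing $\omega$ with $\omega+i\tau$ changes $\chi^{(0)}$ by $O(\tau)$. At this frequency we can work with real momenta.

Let $R_\sigma=[s_\sigma(\mathbf p_+)-\zeta(w)]^{-1}$. In the outer region, (27) shows that $\operatorname{Im}R_\sigma$ is a positive harmonic function of $p_z$ in the strip $-\eta\le\operatorname{Im}p_z\le0$. It is at most $C/k$ on the middle line of the strip. The Poisson formula for a half-disc of radius $\eta$ then bounds its integral over any real interval of length $\eta$ by $C/k$. Summing over such intervals, we get for each fixed $\delta'>\delta/2$

$$\int_{|p_z|>M\delta'/k}F(\mathbf p_-)\operatorname{Im}R_\sigma\,d^3p\le\frac Ck\,e^{-M\delta'^2/2Tk^2}.\tag{30}$$

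By (2), $|R_\sigma|^2\le\Gamma\operatorname{Im}R_\sigma/\tau$. Take $\delta'^2=0.9\,\delta^2$. The Cauchy–Schwarz inequality bounds the contribution of this region to $\|A_+\|$ by $C(k\tau)^{-1/2}e^{-0.9\Lambda}$, which tends to zero. On the remaining momenta $w$ stays away from the bands. The same estimates hold for $A_-$, with $\delta$ replaced by the larger distance $\omega_*+\Delta_1$.

It follows that $A_\pm$ tend in $L^1$ to their values at $k=0$. The series thus converges at real momenta, and $\mathbf u_\pm$ converge uniformly. At $k=0$, isotropy gives $\int\mathbf P_-d^3p=\chi_-\mathbf E$. Also $Q(\mathbf p-\mathbf p')-Q(\mathbf p)\to0$ as $|\mathbf p|\to\infty$. In the outer region we therefore have

$$\mathbf u_+=\mathbf E-\chi_-\Pi_\parallel\mathbf E+o(1).$$

Now substitute $\mathbf E=\bar{\mathbf u}_\pm+Q*\bar{\mathbf P}_\mp$ into the expression for $\chi^{(0)}$ in (12). The two terms containing $Q$ are complex conjugates, so

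$$\operatorname{Im}\chi^{(0)}=\sum_\pm\int\bar{\mathbf u}_\pm\cdot(\operatorname{Im}A_\pm)\mathbf u_\pm\,d^3p.$$

The term with $A_-$ is $O(e^{-(1+b)\Lambda})$ for some $b>0$. The term with $A_+$ has a nonnegative integrand. The momenta $|p_z|\le M\delta'/k$ with $\delta'<\delta$ contribute $O(\tau)$ to it. Letting $\delta'\to\delta$ in (30), we obtain the upper bound $e^{-\Lambda(1-o(1))}$.

For the lower bound, consider a band edge $w_e$ at distance $\delta$ from $\omega_*$. The resonant eigenvalue is $\sigma=\parallel$ if $w_e=\Delta_j^+$, and $\sigma=\perp$ if $w_e=\Delta_{j+1}$. Near this edge the real part of $R_\sigma^{-1}$ has $p_z$-derivative $k\zeta'/M+O(k^3)$. It thus vanishes at a single point $p_z^0(\mathbf p_\perp)$.

Around this point $\operatorname{Im}R_\sigma$ is a Lorentzian of width $O(\tau/k)$. Beyond the distance $k^2$ it is $O(\tau k^{-6})$, and within that distance $F$ changes by a factor $1+O(k)$. Up to $O(\tau k^{-6})$, the edge therefore contributes

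$$\frac{\pi M}{k\zeta'(w_e)}\int d^2p_\perp\,F(\mathbf p_-)\Big[\big|\Pi_\sigma(\mathbf E-\chi_-\Pi_\parallel\mathbf E)\big|^2+o(1)\Big]_{p_z=p_z^0}.\tag{31}$$

The squared vector equals $(1-\chi_-)^2(\hat{\mathbf p}\cdot\mathbf E)^2$ for $\sigma=\parallel$, and $1-(\hat{\mathbf p}\cdot\mathbf E)^2$ for $\sigma=\perp$. By (20) it is bounded away from zero on a small cone of directions at any small angle $\vartheta$ to the $z$ axis. These momenta give at least $e^{-\Lambda(1+o(1))/\cos^2\vartheta}$. Letting $\vartheta\to0$, we conclude that $\operatorname{Im}\chi^{(0)}=e^{-\Lambda(1+o(1))}>0$.

For the free fermions we put $\Lambda_l=m_l\omega_*^2/2Tk^2$ and $\tau=e^{-9\Lambda_l/8}$. In the outer region the denominator of $K_l$ is monotone in $p_z$, with slope $(k/m_l)(1+O(k^2))$. Direct integration bounds the weighted $L^1$ and $L^4$ norms of the resonant part of $K_l$ by a power of $1/k$ times $\tau^{-3/4}e^{-0.9\Lambda_l}$. This is exponentially small. Since $v\in L^{4/3}+L^\infty$, we get $V_l=\mathbf p\cdot\mathbf E+O(k)$ uniformly.

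As above, the imaginary part of the integral in (14) equals $\int\operatorname{Im}K_l\,|V_l|^2d^3p$. The resonance lies at $p_z=m_l\omega/k+O(k^2)$, where $U_l=O(k^2)$. For longitudinal waves this gives the Landau expression with quantum recoil,

$$\operatorname{Im}\chi^{(l)}=\frac{2e^2m_l^2T}{k^3}\,e^{\mu_l/T}\sinh\frac\omega{2T}\;e^{-m_l\omega^2/2Tk^2}(1+o(1)).$$

For transverse waves there is an extra factor $Tk^2/m_l\omega^2$. Adding the three components in (29), we arrive at the following result.

*Every longitudinal and transverse wave found in Section IV is damped for small $k>0$, and*

$$\lim_{k\to0}k^2\ln\gamma(k)=-\frac1{2T}\min\{M\delta^2,\;m_1\omega_*^2\}.\tag{32}$$

The prefactor can also be found. Take a longitudinal polarization wave for which $\Delta_j^+$ is the strictly nearest edge and $M\delta^2<m_1\omega_j^2$. By (25), both conditions hold for each fixed $j\ge1$ at low density. Then (30) shows that everything except (31) is negligible.

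By (8), at fixed $\mathbf p_\perp$ the resonance $\zeta(w)=s_\parallel$ occurs at

$$w=\Delta_j^+-\frac{2\theta k^2}{M^2\delta^2\zeta'(\Delta_j^+)}+o(k^2).$$

This shift is $O(k^2)$ uniformly in $\mathbf p_\perp$, so dominated convergence applies to (31). Only the term $n=1$ of (4) survives, and $\hat{\mathbf p}\cdot\mathbf E\to\pm1$. The Gaussian integral gives

$$\gamma_j(k)=\frac{c_1(1-\chi_-)^2}{k\,\zeta'(\Delta_j^+)\,\varepsilon'(\omega_j)}\sqrt{\frac{\pi M}{2T}}\,\exp\Big\{-\frac{M[\omega_j(k)-\Delta_j^+]^2}{2Tk^2}+\frac\delta{2T}-\frac{2\theta}{MT\delta\,\zeta'(\Delta_j^+)}\Big\}(1+o(1)),\tag{33}$$

where $\delta=\omega_j-\Delta_j^+$ and $\chi_-$ is taken at $\omega_j$.

In a dilute gas $\delta\simeq(z_*-1)g_j$. Without exchange the detuning would be $g_j$. By (23), exchange thus reduces the Doppler exponent by a factor between $3$ and $9$. Equation (149) of Ref. 1 retains only the electronic exponent $m_1\Delta_j^2/2Tk^2$. By (32) this is the relevant one only when $M\delta^2\ge m_1\omega_j^2$.

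As an illustration we take the $^{23}$Na data quoted in Ref. 1: $\Delta_1=3.4\times10^{-12}$ erg, $M=3.8\times10^{-23}$ g, and $6.4\times10^{-18}$ CGS units for the dipole element, which we identify with $W_1^{1/2}$. With $\nu$ in cm$^{-3}$, this line gives $g_1/\Delta_1\approx1.5\times10^{-22}\nu$. The condition on $\beta_0$ in (10) then holds up to $\nu\sim10^{20}$, and the atoms dominate the damping up to $\nu\sim5\times10^{19}$. At $\nu=10^{16}$ the band width is $g_1\approx5\times10^9$ s$^{-1}$. The ratio of the exponent in (33) to that of Ref. 1 is then of order $10^{-8}$.

## CONCLUSION

We have solved the long-wave eigenwave problem for the collisionless equations of a weakly ionized gas with an arbitrary atomic spectrum and any degeneracy above condensation. Exchange has been kept in full, and the transverse response has been calculated from the kinetic equations. Each atomic line becomes a band, and each gap carries one longitudinal and one transverse branch. The longitudinal shift acquires the factor $z_*$, the transverse branches end at a finite refractive index, and the damping by atoms is governed by the distance to the band edge.

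These results are statements about the mean-field equations (3) and (14). The dipole form of the exchange term presupposes momentum transfers below the inverse atomic radius, which for sodium means temperatures well below 1 K. Collisional and radiative widths are not included, and for strong lines they can compete with the band width. The asymptotics (32) and (33) hold for each fixed wave and are not claimed to be uniform in the level number. Thermally populated excited levels, finite atomic form factors and a condensate require a separate study.
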